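\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{How much of a pulse survives negative refraction:}
Valanju, Walser and Valanju (VWV) \cite{VWV,reply} make the following claim against Pendry and Smith (PS) \cite{PS}. A causal negative-index medium (NIM) is dispersive, so an obliquely refracted signal is inhomogeneous and must die out quickly with depth, however small the absorption. We show that this decay is unavoidable in a homogeneous, strictly transparent NIM, but that arbitrarily weak absorption can undo it. We also find the exact limit that causality imposes. Among all passive layered NIMs, the largest fraction of the pulse amplitude that survives tends to $2/e$ as the thickness grows.

Later work showed that energy and localized packets refract negatively, although modulation fronts refract positively \cite{packets}. Causality bounds the variation of the material parameters over a band, in some cases optimally \cite{bounds}. Those bounds do not decide the fate of a pulse, because a change of order $1/L$ in the index changes the field at depth $L$ by order one. Our media use a known mechanism, the echo from a spectral absorption grating. Such gratings have been used to shape pulses \cite{holo}, with chirped spacing in Ref.~\cite{Linget}, and the forward echo of a periodic comb can reach the efficiency $4/e^2$ \cite{AFC}. The main new step is the converse, which assumes no periodicity and allows arbitrary losses, layers and multiple reflections.

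We use the geometry of Ref.~\cite{VWV}, with $c=1$ and time dependence $e^{-i\omega t}$. A plane pulse arrives from vacuum at an angle $0\le\theta<\pi/2$. Its nonzero, integrable spectrum $A(\omega)$ lies in $B=[\omega_1,\omega_2]$, where $0<\omega_1<\omega_2$. The slab $0<z<L$ consists of any finite number of isotropic layers and is followed by vacuum. A \emph{Herglotz} function is analytic, with nonnegative imaginary part, in the upper half-plane $\mathbb C_+$. Each layer is causal and passive: $\omega(\epsilon-1)$ and $\omega(\mu-1)$ are Herglotz, and $\epsilon,\mu$ are real on the imaginary axis. At real frequencies we take boundary values, which exist almost everywhere (a.e.).

For TE waves (exchange $\epsilon$ and $\mu$ for TM), the tangential fields obey
\begin{equation}
\partial_zE=iaH,\qquad \partial_zH=ibE,\qquad
a=\omega\mu\cos\theta,\qquad
b=\frac{\omega}{\cos\theta}\Big(\epsilon-\frac{\sin^2\theta}{\mu}\Big).
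\label{max}
\end{equation}
Here $H$ is scaled so that $H=E$ for a forward wave in vacuum. Both $a-\omega\cos\theta$ and $b-\omega\cos\theta$ are Herglotz, since $\omega(1-1/\mu)=[1/\omega+1/(\omega(\mu-1))]^{-1}$ is. The normal wavenumber is $k=\sqrt a\sqrt b$, and the Fresnel reflection coefficient from vacuum is $r=(\sqrt a-\sqrt b)/(\sqrt a+\sqrt b)$, with principal roots. We speak of a \emph{NIM slab} if, with arguments in $[0,\pi]$,
\begin{equation}
\min_{\rm layers}\arg a+\min_{\rm layers}\arg b\ \ge\ \pi\qquad\text{a.e. on }B.
\label{nim}
\end{equation}
For one layer this says $\Re k\le0$, which holds whenever $\Re\epsilon,\Re\mu\le0$. It also holds for every stack with $\Re a,\Re b\le0$. A homogeneous NIM is \emph{transparent} where $a$ and $b$ are real, analytic and negative.

Let $T(\omega)$ be the transmission coefficient. The transmitted peak, relative to the peak of the unchirped incident pulse, is
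\begin{equation}
P=\sup_{\tau\in\mathbb R}\Big|\int_BA\,T\,e^{-i\omega\tau}d\omega\Big|\Big/\int_B|A|\,d\omega .
\end{equation}
Call $g$ a \emph{limit filter} if there are NIM slabs with $L_j\to\infty$ and real delays $\tau_j$ such that $T_je^{-i\omega\tau_j}\to g$ weakly, that is, when integrated against each function in $L^1(B)$. The field transmitted around the time $\tau_j$ then tends to the pulse with spectrum $Ag$.

The answer involves the Krzy\.z constant $K$. This is the supremum of $|f_N|$ over all $N\ge1$ and all analytic $f(q)=\sum f_mq^m$ with $0<|f|\le1$ in the unit disk. The function $\exp[-(1-q)/(1+q)]$ gives $K\ge2/e$, and Horowitz proved $K<1$ \cite{Horowitz}. Krzy\.z conjectured that $K=2/e$, and this is proved in a recent preprint of Zhang \cite{Zhang}. Our proofs do not use that preprint. It supplies only the value of $K$.

\textbf{Theorem 1.} \emph{The limit filters are exactly the measurable functions with $|g|\le K$ a.e., and each is obtained with homogeneous slabs. For every pulse, band and angle,}
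\begin{equation}
\lim_{L\to\infty}\ \sup_{\text{NIM slabs of thickness }L}P\;=\;K\;=\;2/e .
\label{main}
\end{equation}

Replacing $A$ by $|A|^2$ shows that the largest fraction of the energy transmitted in the original waveform tends to $4/e^2\approx54\%$. Without condition (\ref{nim}) the fraction is $1$, as vacuum shows.

\textbf{Theorem 2.} \emph{Fix $A$, a number $\delta>0$, and a homogeneous NIM that is transparent near $B$, with Fresnel coefficient $r$. There is a single passive NIM, independent of $L$, with the same $\mu$ and with $\epsilon$ changed by less than $\delta$ at all frequencies, for which}
\begin{equation}
\limsup_{L\to\infty}P\ \ge\ K\,\frac{\int_B(1-r^2)|A|\,d\omega}{\int_B|A|\,d\omega}-\delta .
\label{revive}
\end{equation}

\textbf{Theorem 3.} \emph{Let $A$ be continuously differentiable, with support in the interior of $B$. Every homogeneous NIM that is transparent there has $P\le CL^{-1/3}$, where $C$ depends on $A$, $B$ and $\theta$ but not on the medium. The exponent cannot be improved in general.}

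We begin with three properties of a NIM slab. Its transmission coefficient is $T=e^{ih}$, where
\begin{equation}
h\ \text{is Herglotz},\qquad -ih(i)\ge L\cos\theta,\qquad \Re h\le\pi/2\ \text{ a.e. on }B.
\label{h}
\end{equation}
To see this, solve Eq.~(\ref{max}) with $E(L)=H(L)=1$. Since
$\partial_z\Re(E\bar H)=-|H|^2\Im a-|E|^2\Im b\le0$, we have $|E+H|^2/4\ge\Re(E\bar H)\ge1$ throughout the slab. Hence $h=i\log[(E+H)/2]_{z=0}$, with the logarithm continued from $z=L$, is Herglotz, and $T=e^{ih}$. At $\omega=i$ both fields are positive and $\partial_z(E+H)\le-(E+H)\cos\theta$. This gives the second property.

For the third, continue $\arg E$ and $\arg H$ from zero at $z=L$. Their difference $\vartheta=\arg H-\arg E$ stays in $(-\pi/2,\pi/2)$, and
\[
\partial_z\arg E=|aH/E|\cos(\arg a+\vartheta),\qquad
\partial_z\arg H=|bE/H|\cos(\arg b-\vartheta).
\]
Put $\gamma=\pi/2-\min\arg a$, so that $|\gamma|\le\pi/2$. The first derivative is nonpositive where $\vartheta\ge\gamma$. By Eq.~(\ref{nim}), the second is nonpositive where $\vartheta\le\gamma$. Thus $\min(\arg E,\arg H-\gamma)$ is nonincreasing in $z$, and both arguments are at least $-\pi/2$ at $z=0$. So is $\arg(E+H)=-\Re h$, which lies between them.

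The constant $K$ bounds averages of periodic functions over a whole period. We need an average over part of the axis, without periodicity. The following lemma provides it.

\textbf{Lemma.} \emph{Let $G_j(\omega)=t_j\omega-u_j(\omega)$, with $t_j$ real and $u_j$ Herglotz. Suppose that $\lambda_j\to\infty$ and $G_j(\omega)/\lambda_j\to\omega$ locally uniformly in $\mathbb C_+$. Then}
\begin{equation}
\limsup_{j\to\infty}\Big|\frac12\int_{-1}^1e^{-iG_j(\xi)}d\xi\Big|\le K .
\label{lem}
\end{equation}

To prove it we cut out a region between two level curves of $\Re G_j$, straighten it conformally, and make it periodic by reflection. Write $\omega=\xi+i\eta$. In the Herglotz representation
\[
u_j(\omega)=c_j+\beta_j\omega+\int\Big(\frac1{s-\omega}-\frac{s}{1+s^2}\Big)d\nu_j(s),
\]
absorb $\beta_j$ into $t_j$ and restrict $\nu_j$ to a large bounded interval. Then replace $u_j(\omega)$ by $u_j(\omega+i\delta_j)+i\delta_j$, with $\delta_j>0$ small. These changes can be made arbitrarily small on compact subsets of $\mathbb C_+$. Their effect on the integral in Eq.~(\ref{lem}) is also arbitrarily small, by dominated convergence. We may therefore assume that $u_j$ is bounded and analytic on the closed half-plane, with $\Im u_j\ge\delta_j$. Adding bounded real constants to $G_j$ and $\lambda_j$, we may also assume that the integral is nonnegative and that $\lambda_j=\pi N_j$ with $N_j$ an integer. For large $j$ we have $\Im G_j(i)>0$, so $t_j>0$.

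Consider $W_j=\{\omega:\Im G_j\ge0\}$. Such regions appear in Biane's work on free convolution \cite{Biane}, and their boundaries are used in Ref.~\cite{Zhang}. By Poisson's formula, $\Im u_j(\xi+i\eta)/\eta$ decreases strictly from $\infty$ to $0$ as $\eta$ grows. So $W_j$ meets each vertical line in a closed upward ray inside $\mathbb C_+$, and $\Im G_j$ vanishes only at the foot of that ray. For distinct $\omega,\omega'\in W_j$, the Schwarz--Pick inequality gives
\[
\Big|\frac{u_j(\omega)-u_j(\omega')}{\omega-\omega'}\Big|^2<
\frac{\Im u_j(\omega)}{\Im\omega}\,\frac{\Im u_j(\omega')}{\Im\omega'}\le t_j^2 .
\]
It is strict because $u_j$ is bounded. Therefore
\begin{equation}
\Re\big[(G_j(\omega)-G_j(\omega'))\,\overline{(\omega-\omega')}\big]>0,
\label{mono}
\end{equation}
and $G_j$ is injective on $W_j$. It is proper, because $G_j=t_j\omega+O(1)$. Its image is thus closed, and meets $\mathbb C_+$ in a nonempty open set. Hence $G_j/\lambda_j$ is a homeomorphism of $W_j$ onto the closed half-plane. Denote its inverse by $Z_j$.

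The maps $Z_j$ tend to the identity uniformly on bounded subsets of the \emph{closed} half-plane. We use Minty's argument for monotone maps \cite{Minty}. Let $v_j\to v$. Any fixed $\omega'\in\mathbb C_+$ lies in $W_j$ for large $j$, so Eq.~(\ref{mono}) applies to $Z_j(v_j)$ and $\omega'$. A finite cluster point $\omega_*$ of $Z_j(v_j)$ then satisfies
$\Re[(v-\omega')\overline{(\omega_*-\omega')}]\ge0$, and by continuity this holds for all $\Im\omega'\ge0$. The choice $\omega'=(v+\omega_*)/2$ forces $\omega_*=v$. Escape to infinity with limiting direction $\hat e$ would give $\Re[(v-\omega')\overline{\hat e}]\ge0$, which fails at $\omega'=v+\hat e$.

Now take the two curves $Z_j(\pm1+is)$, $s\ge0$. Along each, the real part is bounded, and the height increases strictly to infinity by Eq.~(\ref{mono}). Extend each curve from its foot vertically down to the real axis. The added segments lie outside $W_j$ and on different vertical lines. We obtain disjoint continuous graphs $\xi=\xi_j^\pm(\eta)$, $\eta\ge0$, with $\xi_j^\pm\to\pm1$ locally uniformly. The region $D_j$ between them is a Jordan domain on the Riemann sphere. Its boundary curve converges uniformly, in the spherical metric, to that of the half-strip $S=\{|\xi|<1,\ \eta>0\}$.

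Let $\psi_j$ map $S$ conformally onto $D_j$, with $\pm1\mapsto Z_j(\pm1)$ and $\infty\mapsto\infty$. By Rad\'o's theorem \cite{Pom}, uniform convergence of Jordan curves implies uniform convergence, up to the boundary, of their Riemann maps normalized at an interior point. Our three marked points also converge, so $\psi_j$ tends to the identity uniformly on bounded parts of $\overline S$. For large $j$, any given compact subinterval of $(-1,1)$ is therefore mapped into the real axis. Schwarz reflection and Cauchy's estimates give $\psi_j'\to1$ locally uniformly on $(-1,1)$.

The function $F(\zeta)=\pi N_j\zeta-G_j(\psi_j(\zeta))$ has bounded real part on $S$. It has $\Re F=0$ on the vertical sides and $\Im F\ge0$ on the base. The reflections $F(\pm2-\bar\zeta)=-\overline{F(\zeta)}$ extend it to $\mathbb C_+$ with period $4$. It is thus an analytic function of $q=e^{i\pi\zeta/2}$, and the singularity at $q=0$ is removable because $\Re F$ is bounded. By the minimum principle $\Im F\ge0$ in the disk, so $f=e^{iF}$ satisfies $0<|f|\le1$. Consequently
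\[
K\ \ge\ f_{2N_j}=\frac14\int_{-1}^{3}e^{iF(\xi)-i\pi N_j\xi}d\xi
=\frac12\Re\int_{-1}^{1}e^{-iG_j(\psi_j(\xi))}d\xi .
\]
The last integrand has modulus at most one. Changing variables on compact subintervals of $(-1,1)$ shows that the last expression equals $\frac12\int_{-1}^1e^{-iG_j}d\xi+o(1)$. This proves the lemma.

We can now bound any limit filter $g$. Put $G_j=\tau_j\omega-h_j$ and $M_j=|\tau_j|+|h_j(i)|$. By Eq.~(\ref{h}), $M_j\to\infty$. Along a subsequence, $\tau_j/M_j\to\Lambda$ and $h_j/M_j$ tends locally uniformly to a Herglotz function $U$ with $U(i)=i(1-|\Lambda|)$. For every Herglotz function, the imaginary part divided by $\eta$ is nonincreasing in $\eta$. Hence
\[
\sigma(\xi)=\lim_{\eta\downarrow0}\Im U(\xi+i\eta)/\eta\ \in[0,\infty]
\]
exists. Where $\sigma$ is finite, the Julia--Carath\'eodory theorem \cite{Pom} gives $U$ a real nontangential limit and $U'$ the nontangential limit $\sigma$. There are three cases.

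First, $g=0$ a.e. where $\sigma>\Lambda$. Near such a point, $\Im U(\xi+i\eta_0)\ge(\Lambda+2c_0)\eta_0$ for some $\eta_0,c_0>0$. For large $j$, monotonicity gives $|e^{-iG_j(\xi+i\eta)}|\le e^{-c_0M_j\eta}$ for $0<\eta\le\eta_0$. Apply Cauchy's theorem to a rectangle of height $\eta_0$ over any nearby interval. The integral of $e^{-iG_j}$ over that interval is $O(1/M_j)$, so the integral of $g$ vanishes.

Second, $|g|\le K$ a.e. where $\sigma<\Lambda$. Let $\xi_0$ be such a point, interior to $B$ and a Lebesgue point of $g$. For $\ell>0$ set
\[
\widetilde G(\omega)=G_j(\xi_0+\ell\omega)-M_j[\Lambda\xi_0-U(\xi_0)],\qquad
\tilde\lambda=[\Lambda-\sigma(\xi_0)]\,\ell M_j .
\]
Let $j\to\infty$ and then $\ell\to0$. In this limit $\widetilde G/\tilde\lambda\to\omega$ locally uniformly, and $|\frac12\int_{-1}^1e^{-i\widetilde G}d\xi|\to|g(\xi_0)|$. Choose a diagonal sequence with $\tilde\lambda\to\infty$ and apply the lemma.

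Third, $\sigma=\Lambda$ only on a set of measure zero. This is where the negative index enters. Otherwise $U'\equiv\Lambda$, because an analytic function is determined by its nontangential limits on a set of positive measure (the Luzin--Privalov theorem \cite{Pom}). Then $U-\Lambda\omega$ is a real constant, and the value of $U(i)$ forces $U=\omega/2$. Hence $\arg(h_j-\pi/2)\to\arg\omega$ in $\mathbb C_+$. These harmonic functions take values in $[0,\pi]$, and by Eq.~(\ref{h}) they are at least $\pi/2$ a.e. on $B$. So $\arg\omega$ is at least $\pi/2$ times the harmonic measure of $B$ seen from $\omega$. This fails as $\omega$ approaches an interior point of $B$. We conclude that $|g|\le K$ a.e.

To attain the bound, start from a homogeneous NIM that is transparent near a finite union $J\subset B$ of closed intervals. There the Herglotz function $k$ is negative and increasing. It is not affine on any interval, since analytic continuation and $-ik(i)>0$ would make it a positive multiple of $\omega$.

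Choose $N\ge1$ and $f=e^{-p}$, where $p$ is analytic in the disk and smooth on its closure, with $\Re p\ge0$ and $p(0)$ real. Any positive measure on the circle is a weak limit of smooth densities supported on finitely many short arcs. We can therefore take $|f_N|$ arbitrarily close to $K$, with the boundary values of $\Re p$ supported on arcs of arbitrarily small total length. To approach $2/e$, one arc and $N=1$ suffice.

Fix $\Lambda_0>\max_Jk'$, and put $\kappa=\omega a/(2k\cos\theta)>0$. Let $w\ge0$ be smooth, equal to $1/\kappa$ on $J$, and supported in a small neighborhood of $J$ on which the medium is transparent and $k'<\Lambda_0$. For smooth real functions $\phi$ and $\alpha\ge0$, define
\begin{equation}
\Phi=\frac{L(\Lambda_0\omega-k)+\phi}{N},\qquad
\rho=w\,[\alpha+\Re p(e^{i\Phi})],\qquad
\chi(\omega)=\frac1\pi\int_0^\infty\frac{2s\,\rho(s)}{s^2-\omega^2}\,ds .
\label{comb}
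\end{equation}
Replace $\epsilon$ by $\epsilon+\chi/L$. The new medium is causal and passive because $\rho\ge0$. The added absorption is a comb whose spacing follows the dispersion of the original medium.

Uniformly for $\omega\ge0$,
\begin{equation}
\chi=R+iw\,[\alpha+p(e^{i\Phi})]+O(1/L),
\label{chi}
\end{equation}
where $R$ is real, smooth, bounded, and independent of $L$ and $\phi$. To check this, expand $\Re p$ in harmonics $e^{im\Phi}$ and split the kernel into $1/(s-\omega)+1/(s+\omega)$. The nonoscillating part of $\rho$ gives $R+iw[\alpha+p(0)]$. For $m\ne0$, use $y=\Lambda_0s-k(s)$ as the variable on each interval. Terms without a singularity are $O(1/L)$ by integration by parts. The singular terms have the form
\[
\int\frac{V(y)e^{i\nu y}}{y-y_0-i0}\,dy
=2\pi i\,V(y_0)e^{i\nu y_0}\,\mathbf 1_{\nu>0}+O\big(\|V''\|_1/|\nu|\big),\qquad \nu=mL/N,
\]
with $V$ smooth and compactly supported. This estimate holds because the integral is $2\pi i$ times the projection onto positive Fourier components. Since $\|V''\|_1=O(m^2)$ and the coefficients of $p$ decay rapidly, the errors can be summed. Equation (\ref{chi}) follows.

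On $J$ the new wavenumber is $\tilde k=k+\kappa\chi/L+O(L^{-2})$, and the new Fresnel coefficient is $\tilde r=r+O(1/L)$. Thus
$e^{i\tilde kL}=e^{ikL+i\kappa R-\alpha}f(e^{i\Phi})+O(1/L)$. Insert this in the series of multiple reflections,
\begin{equation}
T=(1-\tilde r^2)\sum_{l\ge0}\tilde r^{\,2l}e^{i(2l+1)\tilde kL},
\label{FP}
\end{equation}
which converges uniformly since $\max_J|r|<1$. Expand each $f^{2l+1}$ in its uniformly convergent Taylor series. The term of $Te^{-i\omega\Lambda_0L}$ with indices $(l,m)$ has the rapid phase
\[
L\,[(2l+1-m/N)\,k(\omega)+(m/N-1)\,\Lambda_0\omega].
\]
Because $k$ is not affine, this analytic phase is constant only for $l=0$, $m=N$. Every other term tends weakly to zero by the Riemann--Lebesgue lemma. Hence
\begin{equation}
Te^{-i\omega\Lambda_0L}\ \longrightarrow\ (1-r^2)\,f_N\,e^{i(\phi+\kappa R)-\alpha}\qquad\text{weakly on }J.
\label{limit}
\end{equation}

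The factor $1-r^2$ can be removed by starting from
\begin{equation}
\epsilon=1-\frac{\omega_p^2}{\omega^2},\qquad
\mu=\frac{\epsilon}{2\cos^2\theta}\Big(1+\sqrt{1-\epsilon^{-2}\sin^22\theta}\Big),\qquad \omega_p^2>2\omega_2^2 .
\label{match}
\end{equation}
Here $\epsilon=\mu\cos^2\theta+\mu^{-1}\sin^2\theta$, so $a=b$ and $r=0$. Near $B$ we have $\epsilon<-1$ and $a=b<0$. To verify passivity, regard $\mu$ as a function of $\epsilon$. It is an inverse Joukowski map, which preserves the upper half-plane and exceeds $1$ for $\epsilon>1$. The maximum principle gives $0\le\arg(\mu-1)\le\arg(\epsilon-1)=\pi-2\arg\omega$ for $\omega$ in the first quadrant. By symmetry, $\omega(\mu-1)$ is Herglotz. (For $\theta>\pi/4$ this model has $\mu(\infty)=\tan^2\theta$. Replacing the excess over $1$ by a distant Lorentz resonance leaves $r$ arbitrarily small on $B$.)

With this medium and $J=B$, the limits (\ref{limit}) are dense in $\{|g|\le K\}$ in the $L^1$ norm, since $\phi$ and $\alpha$ are free. Weak convergence is metrizable on bounded subsets of $L^\infty(B)$. A diagonal choice therefore gives, for any such $g$, one slab for each $L$ with limit $g$. Taking $g=Ke^{-i\arg A}$ gives the lower bound in Eq.~(\ref{main}). The upper bound holds because every sequence $T_je^{-i\omega\tau_j}$ has a weakly convergent subsequence. This proves Theorem 1.

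Theorem 2 follows by adding combs one after another, each in the gaps of the earlier ones. Normalize $\int|A|=1$, fix a small $\delta'>0$, and put $J_1=B$. At step $j$ the current medium is transparent near $J_j$. Apply Eq.~(\ref{comb}) to it with $\alpha=0$. Choose $f$ and $\phi$ so that the integral of $A$ against the limit (\ref{limit}) is within $\delta'$ of $K\int_{J_j}(1-r_j^2)|A|$, where $r_j$ is the current Fresnel coefficient.

For large $L$, the derivative $\Phi'$ lies between two positive multiples of $L$. So $\rho$ is supported in finitely many intervals, whose total length is at most a constant times that of the arcs carrying $\Re p$. We take the arcs so short that slightly larger open intervals carry less than $2^{-j}\delta'$ of $\int|A|$. Removing these intervals from $J_j$ defines $J_{j+1}$. Choose the depth $L_j>j$ so large that the limit (\ref{limit}), integrated against $A$, is reached within $\delta'$, and that $|\chi|/L_j<2^{-j}\delta'$. Require also that $P$ changes by less than $2^{-j}\delta'$ at each of $L_1,\dots,L_{j-1}$. This is possible because, at fixed thickness, $T$ is bounded and depends continuously on $\epsilon$. Off the support of $\rho$ the function $\chi$ is real and analytic, so the new medium is transparent near $J_{j+1}$.

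The perturbations sum uniformly to a passive one of size less than $\delta'$. At every depth $L_j$, the frequencies outside $J_j$ contribute at most $\delta'$, and $r_j=r+O(\delta')$. Hence $P\ge K\int_B(1-r^2)|A|-O(\delta')$ at all these depths, which proves Theorem 2.

For Theorem 3, the Herglotz representation of $k$ takes the symmetric form
\[
k(\omega)=\beta\omega+\int_{[0,\infty)}e_s(\omega)\,d\nu(s),\qquad e_s(\omega)=\frac{\omega}{s^2-\omega^2},\qquad\beta\ge\cos\theta,
\]
where $\nu\ge0$ has no mass inside $B$. With $x=s^2/\omega^2$,
\[
\omega^4e_s'''=\frac{6(x^2+6x+1)}{(x-1)^4}\ \ge\ \frac{6}{1-x}=-6\omega e_s .
\]
Integrating and using $k<0$ gives a lower bound on the third-order dispersion,
\begin{equation}
k'''\ \ge\ 6(\beta\omega-k)/\omega^3\ \ge\ 6\cos\theta/\omega^2 .
\label{tod}
\end{equation}

The Fresnel factors are controlled in a similar way. The function $i\pi-\log a$ is Herglotz, and its imaginary part is at most $\pi$ and vanishes inside $B$. Therefore
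\[
\big|(\ln|a|)'\big|=\frac1\pi\int\frac{\pi-\arg a(s)}{(s-\omega)^2}\,ds\le\frac2d
\]
on the support of $A$, where $d$ is the distance from that support to the ends of $B$. The same holds for $b$, so $|r'|\le(1-r^2)/d$. It follows that $(1-r^2)r^{2l}$ and its derivative are $O(1/(l+1))$, uniformly in the medium. Van der Corput's lemma \cite{Stein} states that $|\int Ve^{i\Psi}|\le C_0(\min\Psi''')^{-1/3}\int|V'|$ for compactly supported $V$ on an interval where $\Psi'''>0$. By Eq.~(\ref{tod}), term $l$ of the reflection series (\ref{FP}) for this medium contributes $O((l+1)^{-4/3}L^{-1/3})$ to $P$. Summing gives the bound.

For sharpness, take $\theta=0$, a narrow band around $\omega=1$, and
\[
\epsilon=\mu=1-\frac{7}{3\omega^2}+\frac{1}{3(2-\omega^2)} .
\]
Then $r=0$, $k(1)=-1$, $k''(1)=0$ and $k'''(1)=48$. For smooth $A$ with $A(1)\ne0$, stationary phase at $\tau=Lk'(1)$ gives a peak of exact order $L^{-1/3}$. This proves Theorem 3.

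For the single interface considered by VWV, the field at depth $L$ is the field just behind the interface times $e^{ikL}$. The three theorems hold for this factor with $r$ set to zero, since $h=kL$ satisfies Eq.~(\ref{h}) and only the term $l=0$ occurs. All our results concern plane pulses, so diffraction of a narrow beam is a separate effect. Theorem 1 gives no rate of convergence, and the media of Theorems 1 and 2 need absorption lines that become narrower as the depth grows.

In summary, the decay claimed by VWV holds in every transparent homogeneous NIM, at least as fast as $L^{-1/3}$, but it does not follow from causality and inhomogeneity alone. An arbitrarily weak passive absorption, which leaves every refraction angle almost unchanged, revives the pulse at arbitrarily large depths. What causality does impose on a thick NIM slab, however lossy or layered, is the sharp limit $2/e$ on the surviving amplitude.

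\end{document}
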